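\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\chark}{char}
\newcommand{\m}{\mathfrak m}
\newcommand{\uu}{\mathfrak u}
\newcommand{\U}{\mathcal U}
\newcommand{\D}{\mathcal D}
\newcommand{\p}{\partial}

\begin{document}

\title[Decomposability of power series and associated forms]{Direct sum decomposability of power series and factorization of associated forms}
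\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fedorchuk proved that a smooth form, in characteristic $0$ or in large characteristic, is a direct sum exactly when its associated form is a product of two factors in disjoint variables. In characteristic $0$ we remove both smoothness and homogeneity: a power series $f$ of order at least $3$ is a direct sum if and only if its Milnor algebra, marked by the class of $f$, is a tensor product. For an isolated singularity this says that a single polynomial, which generalizes the associated form, factors in suitable coordinates.

The marking is unnecessary in at most three variables. It cannot be dropped in four variables, even if $f$ may be multiplied by a unit.

For smooth forms we find the optimal condition on the characteristic. We also give an algorithm that decides whether an isolated singularity is a direct sum.
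\end{abstract}

\maketitle

\section{Introduction}

Let $R=k[[x_1,\dots,x_n]]$, with maximal ideal $\m$. We call $f\in\m$ a \emph{direct sum}, or a Sebastiani--Thom sum, if in some system of coordinates
\begin{equation}\label{E:ds}
f=g(x_1,\dots,x_a)+h(x_{a+1},\dots,x_n),\qquad g,h\in\m\setminus\{0\}.
\end{equation}
Write $J_f$ for the Jacobian ideal and $M_f=R/J_f$ for the Milnor algebra. In the situation of \eqref{E:ds}, $M_f$ is the completed tensor product of $M_g$ and $M_h$. Does every tensor decomposition of $M_f$ arise in this way? How can one tell whether a given $f$ is a direct sum?

Fedorchuk \cite{Fe} answered these questions for a form $f$ of degree $d+1$ that defines a smooth projective hypersurface, assuming $\chark(k)=0$ or $\chark(k)>n(d-1)$. His main theorem states that $f$ is a direct sum if and only if its associated form, the Macaulay inverse system of $M_f$, is a product of two factors in disjoint variables. In this paper we examine each of the three hypotheses: homogeneity, smoothness, and the bound on the characteristic.

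Suppose first that $f$ has an isolated critical point, and let $\Res_f\colon M_f\to k$ be the Grothendieck residue. We define the \emph{associated form} of $f$ to be the polynomial
\begin{equation}\label{E:A}
A(f):=\Res_f\bigl(\exp(tf+x_1z_1+\cdots+x_nz_n)\bigr)\in k[t,z_1,\dots,z_n].
\end{equation}
For a smooth form, $A(f)$ does not involve $t$ and is the usual associated form of \cite{EI,AI}. Our first result removes homogeneity.

\begin{theorema}[see Theorem \ref{T:isolated}]\label{TA}
Suppose $\chark(k)=0$ and $f\in\m^3$ has an isolated critical point. Then $f$ is a direct sum if and only if, in some system of coordinates and for some $1\le a\le n-1$,
\[
A(f)=G_1(t,z_1,\dots,z_a)\,G_2(t,z_{a+1},\dots,z_n).
\]
\end{theorema}

For non-isolated singularities the inverse system of $M_f$ is not generated by one polynomial, and we state the criterion in terms of $M_f$ itself. It then holds with no assumption on the critical locus.

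\begin{theorema}[see Theorem \ref{T:general}]\label{TB}
Suppose $\chark(k)=0$. A series $f\in\m^3$ is a direct sum if and only if there is an isomorphism $M_f\simeq B_1\widehat\otimes_k B_2$, with $B_1,B_2$ non-regular complete local $k$-algebras, that takes the class of $f$ to an element of the shape $b_1\otimes1+1\otimes b_2$. The condition on the class of $f$ is automatic if $f\in J_f$ (for instance, if $f$ is weighted homogeneous) or if $n\le3$.
\end{theorema}

One would like to drop the variable $t$ from Theorem \ref{TA}, and the class of $f$ from Theorem \ref{TB}, altogether. This is impossible.

\begin{theorema}[see Theorems \ref{T:counter} and \ref{T:contact}]\label{TC}
Suppose $\chark(k)=0$. For every $n\ge4$ there is an isolated singularity $f\in\m^3$ that is not a direct sum, although $M_f$ is a non-trivial tensor product. For $n=4$ one can choose $f$ so that $uf$ is not a direct sum for any unit $u$.
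\end{theorema}

For smooth forms in positive characteristic, we regard $A(f)$ as an element of the divided power algebra. It is then defined exactly when $\chark(k)\nmid d+1$, and the bound $\chark(k)>n(d-1)$ can be replaced by a condition independent of $n$.

\begin{theorema}[see Theorem \ref{T:char}]\label{TD}
Let $d\ge2$. If $\chark(k)\nmid d(d+1)$, then a smooth form $f$ of degree $d+1$ is a direct sum if and only if $A(f)$ is a product of two factors in disjoint variables. This fails over every infinite field whose characteristic divides $d$.
\end{theorema}

Direct sum decompositions under \emph{linear} changes of variables are well understood through the center of a form \cite{Ha,HLYZ}, apolarity \cite{Kl,BBKT}, and centroids \cite{CFJ}. Much less seems to be known for nonlinear changes. The closest results we know assume that the Jacobian ideal is graded. Epure \cite{Ep} relates the Sebastiani--Thom property of a weighted homogeneous isolated singularity to toral subalgebras of its Yau algebra, under conditions on the weights. Epure and Schulze \cite{ES} show that if $(f,J_f)$ is a monomial ideal, then $f$ is equivalent to a sum of monomials in disjoint variables. Theorems \ref{TA} and \ref{TB} need no grading.

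The idea of marking $M_f$ by the class of $f$ comes from Scherk's variant \cite{Sc} of the Mather--Yau theorem \cite{MY}; see also \cite{Sh,GH}. Those results compare two given functions, and we borrow their homotopy method. Our main task is to produce the second function, by showing that the tensor factors of a Milnor algebra are again Milnor algebras once smooth factors are distributed correctly. This is done in Section \ref{S:split}, starting from the comparison of mixed second partials used for forms in \cite{Fe}. In Section \ref{S:algorithm} we show that, as in \cite{Fe}, linear algebra and polynomial factorization suffice to recognize direct sums, now among all isolated singularities in characteristic $0$.

\subsection{Notation and conventions}
Except in Section \ref{S:char}, we assume that $\chark(k)=0$, $n\ge2$, and $f\in\m^3$. Little is lost by the last assumption: a series of order $1$ is a coordinate, and one of order $2$ can be written as $cx_1^2+h(x_2,\dots,x_n)$. We call $f$ \emph{isolated} if $\dim_kM_f<\infty$.

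A \emph{vector field} is a $k$-derivation $\xi=\sum\xi_i\,\p/\p x_i$ of $R$, and $\xi(0)$ is its value at the origin. Let $\uu$ be the space of vector fields with all $\xi_i\in\m^2$, and let $\U$ be the group of automorphisms of $R$ that act trivially on $\m/\m^2$. The map $\exp\colon\uu\to\U$ is bijective. Since $\xi\in\uu$ raises orders,
\begin{equation}\label{E:exp}
\text{$\exp(\xi)r-r$ and $\xi r$ have the same initial form, for all $r\in R$.}
\end{equation}
We write $f\sim f'$ if $f'\in\U f$.

We use the following standard fact \cite{VV}. If the initial form $f_0$ of $f$ is smooth of degree $d+1$, then
\begin{equation}\label{E:initial}
\text{the initial ideal of $J_f$ is $J_{f_0}$, and $J_f\cap\m^j=\m^{j-d}J_f$ for $j\ge d$.}
\end{equation}

\subsection{Direct sums and products}
The notation $(X,Y)$ stands for a coordinate system of $R$ divided into two non-empty groups. We set $R_1=k[[X]]$ and $R_2=k[[Y]]$, with maximal ideals $\m_1$ and $\m_2$. A series is \emph{pure} if it lies in $R_1+R_2$. The \emph{mixed part} of $r\in\m$ is $r-r(X,0)-r(0,Y)$.

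Given coordinates $x_1,\dots,x_n$, let $R$ act on $\D=k[z_1,\dots,z_n]$ by $x_i\circ F=\p F/\p z_i$, and let $F^\perp\subset R$ be the annihilator of $F$. A division $(X,Y)$ of the coordinates gives $\D=\D_1\otimes\D_2$. A \emph{direct product} is an element $F_1F_2$ with $0\neq F_i\in\D_i$; we use the same term when the coefficients lie in $k[t]$ or $k[t]/(t^2)$. The map $r\mapsto r\circ(F_1F_2)$ is the tensor product of the corresponding maps for $F_1$ and $F_2$. Hence
\begin{equation}\label{E:product}
(F_1F_2)^\perp=F_1^\perp R+F_2^\perp R,\qquad R\circ(F_1F_2)=(R_1\circ F_1)\otimes(R_2\circ F_2),
\end{equation}
where $F_i^\perp$ is taken in $R_i$.

\subsection{Associated forms}
Let $f$ be isolated and fix coordinates. We need two properties of the residue functional $\Res_f\colon R\to k$ of the regular sequence $\p f/\p x_1,\dots,\p f/\p x_n$ (see \cite{SS} for a construction over any field). First, $J_f$ is the largest ideal contained in its kernel. Second, $\Res_{g+h}=\Res_g\otimes\Res_h$ for a sum in disjoint variables.

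Since $f$ and the $x_i$ are nilpotent in $M_f$, formula \eqref{E:A} defines a polynomial. Put $\Phi=A(f)|_{t=0}$. Then $r\circ\Phi=\Res_f(r\exp(\sum x_iz_i))$ for all $r\in R$, so the first property gives
\begin{equation}\label{E:Phi}
\Phi^\perp=J_f,\qquad A(f)\equiv\Phi+t\,(f\circ\Phi)\pmod{t^2}.
\end{equation}
The second property gives $A(g+h)=A(g)A(h)$.

\section{First properties of split Jacobian ideals}\label{S:split}

We begin with two classical lemmas, whose short proofs we recall. The first is due to Zariski \cite[Lemma 4]{Za}.

\begin{lemma}\label{L:zariski}
Suppose an ideal $I\subsetneq R$ is preserved by a vector field $\xi$ with $\xi(0)\ne0$. Then, in suitable coordinates, $I$ is generated by series that do not involve the last coordinate. In particular, $\dim_kR/I=\infty$.
\end{lemma}

\begin{proof}
After multiplying $\xi$ by a unit, we have $\xi w=1$ for some $w\in\m$. The operator $\epsilon=\sum_j(-w)^j\xi^j/j!$ is a ring homomorphism onto $\ker\xi\simeq R/(w)$, and it preserves $I$. Every $r\in R$ satisfies $r=\sum_j\epsilon(\xi^jr)w^j/j!$. Thus $R=(\ker\xi)[[w]]$, and $I$ is generated by $I\cap\ker\xi$.
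\end{proof}

The second is the homotopy argument used in \cite{MY}.

\begin{lemma}\label{L:homotopy}
If $m\in\m^2J_f$ and $J_m\subset\m J_f$, then $f+m\sim f$.
\end{lemma}

\begin{proof}
Work in $\widetilde R=k[t][[x]]$ and put $f_t=f+tm$. We have $\nabla f_t=(1+tP)\nabla f$ for a matrix $P$ with entries in $\m$, and $1+tP$ is invertible over $\widetilde R$. Hence $m=-\sum\xi_i(t,x)\,\p f_t/\p x_i$ with $\xi_i\in\m^2\widetilde R$. The system $\p\phi_i/\p t=\xi_i(t,\phi)$, $\phi_i(0,x)=x_i$, can be solved degree by degree in $x$, by integrating polynomials in $t$. The solution satisfies $\phi_i\equiv x_i\pmod{\m^2\widetilde R}$. By the chain rule $f_t(\phi(t,x))$ does not depend on $t$, so $(f+m)(\phi(1,x))=f$.
\end{proof}

We say that $(X,Y)$ \emph{splits} $J_f$ if $J_f=I_1R+I_2R$ for some ideals $I_i\subset R_i$. Since $J_f\subset\m^2$, we have $I_i\subset\m_i^2$. It follows that
\begin{equation}\label{E:restrict}
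r(X,0)\in I_1\quad\text{and}\quad\frac{\p r}{\p Y_j}(X,0)\in I_1\qquad\text{for all $r\in J_f$,}
\end{equation}
and symmetrically for $I_2$. The map $r\mapsto(r(X,0),r(0,Y))$ induces an isomorphism
\begin{equation}\label{E:N}
J_f/\m J_f\simeq I_1/\m_1I_1\oplus I_2/\m_2I_2.
\end{equation}
By \eqref{E:restrict}, taking mixed parts preserves $J_f$. So $f\in R_1+R_2+J_f$ if and only if the mixed part of $f$ lies in $J_f$.

\begin{definition}
A system $(X,Y)$ that splits $J_f$ is \emph{adapted} if, for all $i$ and $j$,
\[
\frac{\p f}{\p Y_j}(X,0)\in\m_1I_1\quad\text{and}\quad\frac{\p f}{\p X_i}(0,Y)\in\m_2I_2.
\]
\end{definition}

\begin{prop}\label{P:adapted}
Suppose $(X,Y)$ is adapted. Put $g=f(X,0)$, $h=f(0,Y)$, and $m=f-g-h$. Then $I_1=J_g$ and $I_2=J_h$. If moreover $m\in J_f$, then $f\sim g+h$.
\end{prop}

\begin{proof}
The ideal $I_1$ is the image of $J_f$ under $Y\mapsto0$. It is therefore generated by the partials of $g$ and the series $(\p f/\p Y_j)(X,0)\in\m_1I_1$. Nakayama's lemma gives $I_1=J_g$, and likewise $I_2=J_h$. Thus $J_f=J_{g+h}$.

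The partial $\p m/\p X_i=\p f/\p X_i-\p g/\p X_i$ lies in $J_f$. It restricts to $0$ on $Y=0$, and to an element of $\m_2I_2$ on $X=0$. By \eqref{E:N} it lies in $\m J_f$. The same holds for $\p m/\p Y_j$, so $J_m\subset\m J_f$.

Now assume $m\in J_f$. Choose minimal generators $p_i$ of $I_1$ and $q_j$ of $I_2$, and write $m=\sum\alpha_ip_i+\sum\beta_jq_j$. Setting $Y=0$ gives $\sum\alpha_i(X,0)p_i=0$. We may therefore replace $\alpha_i$ by $\alpha_i-\alpha_i(X,0)$ and assume $\alpha_i\in(Y)$. Similarly we may assume $\beta_j\in(X)$. Since $q_j\in\m_2^2$,
\[
\sum_i\frac{\p\alpha_i}{\p Y_l}(X,0)\,p_i=\frac{\p m}{\p Y_l}(X,0)=\frac{\p f}{\p Y_l}(X,0)\in\m_1I_1 .
\]
By minimality of the $p_i$, each $\p\alpha_i/\p Y_l$ vanishes at the origin. Hence $\alpha_i\in\m^2$, and in the same way $\beta_j\in\m^2$. So $m\in\m^2J_{g+h}$, and Lemma \ref{L:homotopy} applies to $g+h$.
\end{proof}

The next result supplies adapted coordinates. The variables $w$ in it correspond to the smooth factor of $M_f$.

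\begin{prop}\label{P:key}
Let $(x,y,w)$ be a coordinate system divided into three groups, of which only $w$ may be empty. Suppose $J_f$ is generated by ideals $I_1\subset k[[x]]$ and $I_2\subset k[[y]]$. Suppose that neither ideal is preserved by a vector field of its own ring that is nonzero at the origin. Then there are sets $w'$, $w''$ of linear forms in $x,y,w$ such that $X=(x,w')$, $Y=(y,w'')$ is an adapted coordinate system.
\end{prop}

\begin{proof}
In this proof $\m_1$ and $\m_2$ are the maximal ideals of $k[[x]]$ and $k[[y]]$. Put $N_i=I_i/\m_iI_i$. As in \eqref{E:N}, restriction to $y=w=0$ and to $x=w=0$ identifies $J_f/\m J_f$ with $N_1\oplus N_2$. Let $T=T_x\oplus T_y\oplus T_w$ be the space of constant vector fields, and consider the surjection
\[
\theta=(\theta_1,\theta_2)\colon T\to N_1\oplus N_2,\qquad v\mapsto[\p_vf].
\]
Let $K_1\subset I_1$ be the ideal of those elements of $I_1$ whose partials all lie in $I_1$, and let $P_1$ be its image in $N_1$. Define $P_2\subset N_2$ in the same way.

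\begin{claim}\label{C:theta}
We have $\theta_1(T_y\oplus T_w)\subset P_1$, and $\theta_1$ induces an isomorphism $T_x\to N_1/P_1$.
\end{claim}

\begin{proof}
Let $v\in T_y\oplus T_w$ and $r=(\p_vf)(x,0,0)\in I_1$. Then $\p r/\p x_i$ is the restriction of $\p_v(\p f/\p x_i)$ to $y=w=0$, which lies in $I_1$ as in \eqref{E:restrict}. So $r\in K_1$. This proves the first assertion. With $g=f(x,0,0)$, it also shows that $I_1=J_g+K_1$, so $T_x\to N_1/P_1$ is surjective.

Suppose $v\in T_x$ is in the kernel. Then $\p_vg\in K_1+\m_1I_1=K_1+\m_1J_g$. So there is a vector field $\xi$ of $k[[x]]$ with $\xi(0)=v$ and $\xi g\in K_1$. We have $\xi K_1\subset I_1$ by the definition of $K_1$, and
\[
\xi\Bigl(\frac{\p g}{\p x_i}\Bigr)=\frac{\p(\xi g)}{\p x_i}-\sum_l\frac{\p\xi_l}{\p x_i}\frac{\p g}{\p x_l}\in I_1 .
\]
Thus $\xi$ preserves $I_1$, and the hypothesis forces $v=0$.
\end{proof}

By the claim and its counterpart for $\theta_2$, the composite $T\to N_1/P_1\oplus N_2/P_2$ has kernel exactly $T_w$. Since $\theta$ is surjective, $\theta(T_w)=P_1\oplus P_2$. Choose a decomposition $T_w=W_1\oplus W_2$ with $\theta(W_i)=P_i$. As $\theta_2(T_x)\subset P_2$, there is a linear map $L\colon T_x\to W_2$ with $\theta(v-Lv)\in N_1$ for all $v\in T_x$. Similarly there is $L'\colon T_y\to W_1$ with $\theta(v-L'v)\in N_2$ for all $v\in T_y$. Put
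\[
T_1=(1-L)T_x\oplus W_1,\qquad T_2=(1-L')T_y\oplus W_2 .
\]
Then $T=T_1\oplus T_2$ and $\theta(T_i)\subset N_i$. The coordinates $x$ vanish on $T_2$, and the coordinates $y$ vanish on $T_1$. Complete $x$ to a basis $X$ of the linear forms vanishing on $T_2$, and $y$ to a basis $Y$ of those vanishing on $T_1$. Then $(X,Y)$ splits $J_f$, and the inclusions $\theta(T_i)\subset N_i$ say that it is adapted.
\end{proof}

\begin{corollary}\label{C:isolated}
If $f$ is isolated, then every system $(X,Y)$ that splits $J_f$ is adapted.
\end{corollary}

\begin{proof}
By Lemma \ref{L:zariski}, Proposition \ref{P:key} applies with $w$ empty.
\end{proof}

\section{Direct sum decomposability of power series}\label{S:main}

\begin{theorem}\label{T:general}
For $f\in\m^3$ the following are equivalent:
\begin{enumerate}
\item $f$ is a direct sum.
\item $M_f\simeq B_1\widehat\otimes_kB_2$ for non-regular complete local $k$-algebras $B_i$, in such a way that the class of $f$ lies in $B_1\otimes1+1\otimes B_2$.
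\item Some system $(X,Y)$ splits $J_f$ with $I_1,I_2\ne0$, and $f\in R_1+R_2+J_f$.
\end{enumerate}
The condition on $f$ in \textup{(2)} and \textup{(3)} is automatic if $f\in J_f$, if $I_1$ or $I_2$ is homogeneous for some positive weights, or if $n\le3$. If that condition is omitted, then \textup{(2)} holds if and only if $J_f$ is the Jacobian ideal of a direct sum.
\end{theorem}

\begin{proof}
For $(1)\Rightarrow(2)$, take $B_1=M_g$ and $B_2=M_h$. These are not regular because $J_g$ and $J_h$ are nonzero and contained in the squares of the maximal ideals.

For $(2)\Rightarrow(3)$, choose minimal presentations $B_1=k[[X]]/I_1$ and $B_2=k[[Y]]/I_2$. The ideals $I_i$ are nonzero. Since $J_f\subset\m^2$, lifts of $X$ and $Y$ to $R$ form a coordinate system, and it splits $J_f$.

We prove $(3)\Rightarrow(1)$. Apply Lemma \ref{L:zariski} repeatedly in $R_1$ and in $R_2$. This gives coordinates $(x,w^{(1)})$ of $R_1$ and $(y,w^{(2)})$ of $R_2$ such that the hypotheses of Proposition \ref{P:key} hold with $w=(w^{(1)},w^{(2)})$. The groups $x$ and $y$ are non-empty because $I_1,I_2\ne0$.

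A series lies in $J_f$ if and only if all coefficients of its expansion in $w$ do. Applying this to $\p f/\p w_l$ gives $f\equiv f(x,y,0)\pmod{J_f}$. Setting $w=0$ in the relation $f\in R_1+R_2+J_f$ then shows that
\[
f\in k[[x]]+k[[y]]+J_f .
\]
So, in the adapted coordinates of Proposition \ref{P:key}, the mixed part of $f$ lies in $J_f$. Proposition \ref{P:adapted} gives $f\sim g+h$, where $J_g$ and $J_h$ are nonzero. This proves (1). Without the condition on $f$, the same two propositions still give $J_f=J_{g+h}$, which proves the last assertion.

It remains to treat the automatic cases. The case $f\in J_f$ is clear. Suppose $I_1$ is homogeneous for positive weights $c_i$ of the $X_i$, and give the $Y_j$ weight $0$. Then $J_f$ is homogeneous. If $f=\sum_jf_j$ is the weight decomposition, then $\sum_jjf_j=\sum_ic_iX_i\,\p f/\p X_i\in J_f$. Hence $f_j\in J_f$ for $j>0$, and $f\equiv f(0,Y)\pmod{J_f}$. Finally, if $n\le3$, then one of the two groups is a single variable, and every ideal in one variable is homogeneous.
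\end{proof}

\begin{theorem}\label{T:isolated}
For an isolated $f\in\m^3$ the following are equivalent:
\begin{enumerate}
\item $f$ is a direct sum.
\item In some coordinates, $A(f)$ is a direct product.
\item In some coordinates, $A(f)$ is a direct product modulo $t^2$.
\end{enumerate}
If $f\in J_f$ or $n\le3$, then $t^2$ can be replaced by $t$ in \textup{(3)}. Moreover, if \textup{(3)} holds for the system $(X,Y)$, then $f\sim f(X,0)+f(0,Y)$.
\end{theorem}

\begin{proof}
The identity $A(g+h)=A(g)A(h)$ gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is trivial. Suppose
\[
A(f)\equiv(\Phi_1+t\Psi_1)(\Phi_2+t\Psi_2)\pmod{t^2},\qquad\Phi_i,\Psi_i\in\D_i .
\]
By \eqref{E:Phi} and \eqref{E:product}, the system $(X,Y)$ splits $J_f$, and
\[
f\circ\Phi=\Psi_1\Phi_2+\Phi_1\Psi_2\in(R_1\circ\Phi_1)\otimes(R_2\circ\Phi_2).
\]
Projecting to $\bigl(\D_1/(R_1\circ\Phi_1)\bigr)\otimes\D_2$ shows that $\Psi_1=r_1\circ\Phi_1$ for some $r_1\in R_1$. Likewise $\Psi_2=r_2\circ\Phi_2$ with $r_2\in R_2$. Then $f-r_1-r_2\in\Phi^\perp=J_f$. Corollary \ref{C:isolated} and Proposition \ref{P:adapted} give $f\sim f(X,0)+f(0,Y)$, and both summands are nonzero because $f$ is isolated.

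If $f\in J_f$ or $n\le3$, then the factorization of $\Phi$ alone splits $J_f$, and Theorem \ref{T:general} applies.
\end{proof}

If $f$ is a smooth form and $(X,Y)$ is linear, then comparing initial forms turns the last assertion into the equality $f=f(X,0)+f(0,Y)$. This recovers the criterion of \cite{Fe} in characteristic $0$. If $f$ is an isolated convergent series over $\mathbb C$, then finite determinacy shows that it is a direct sum formally if and only if it is one analytically.

\begin{remark}
For singular forms, no single form in $z_1,\dots,z_n$ can play the role of $A(f)$. A nonzero form attached equivariantly, up to a scalar, to $f=x_1x_2x_3$ is an eigenvector of the diagonal torus. It is thus a monomial, and so a direct product, although $f$ is not a direct sum.
\end{remark}

The smooth factors allowed in Proposition \ref{P:key} also give a criterion in terms of the Tjurina algebra. The passage from $f$ to $(1+w)f$ is familiar from \cite{GH}.

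\begin{corollary}
Let $f\in\m^3$ be isolated. Then $R/(f,J_f)$ is a tensor product of two algebras different from $k$ if and only if, for some unit $u$, the series $uf$ is a direct sum $g+h$ with $h\in J_h$.
\end{corollary}

\begin{proof}
If $uf=g+h$ with $h\in J_h$, then $(f,J_f)=(g,J_g)R+J_hR$.

Conversely, let $(f,J_f)$ be generated by $I_1\subset k[[x]]$ and $I_2\subset k[[y]]$. Put $F=(1+w)f\in R[[w]]$. Then $J_F$ is generated by $I_1$ and $I_2$, and $F\in J_F$. Propositions \ref{P:key} and \ref{P:adapted} apply to $F$. After possibly exchanging $x$ and $y$, they give a coordinate system $(x,w',y)$ and an automorphism $\phi$, trivial on the cotangent space, with
\[
\phi(F)=G(x,w')+h(y),\qquad h=F|_{x=w'=0}\in I_2=J_h .
\]
Let $\pi\colon R[[w]]\to R$ be the quotient by $w'$. Then $\psi=\pi\phi|_R$ is an automorphism of $R$, and $\pi\phi(1+w)\cdot\psi(f)=G(x,0)+h(y)$. Both summands are nonzero because $f$ is isolated. Now apply $\psi^{-1}$.
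\end{proof}

\section{Direct sum decomposability of forms in arbitrary characteristic}\label{S:char}

In this section $k$ is any field, $p=\chark(k)$, and $f\in S=k[x_1,\dots,x_n]$ is a form of degree $d+1\ge3$. All changes of coordinates are linear. We take $\D$ to be the divided power algebra, that is, the graded dual of $S$. Formula \eqref{E:product} remains valid, with the same proof.

If $f$ is smooth and $p\nmid d+1$, then the partials of $f$ form a regular sequence. We let $A(f)\in\D_{n(d-1)}$ be the element, unique up to a scalar, with $A(f)^\perp=J_f$. For $p=0$ or $p>n(d-1)$ this is the associated form of \cite{Fe}.

If $p\mid d+1$, then Euler's identity is a linear syzygy, so the partials are not a regular sequence and $A(f)$ is undefined. There is also nothing to decide. Each summand of a direct sum then has a nonzero critical point over $\bar k$, so the sum has a plane of critical points and is not smooth.

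\begin{theorem}\label{T:char}
\textup{(1)} Suppose $p\nmid d(d+1)$ and $f$ is smooth. Then $f$ is a direct sum in the coordinates $(X,Y)$ if and only if $A(f)$ is a direct product in the dual coordinates.

\textup{(2)} Suppose $p\mid d$ and $k$ is infinite. Then there is a smooth form $f$ of degree $d+1$ in four variables such that $A(f)$ is a direct product, but $f$ is not a direct sum even over $\bar k$.
\end{theorem}

\begin{proof}
(1) By \eqref{E:product}, $A(f)$ is a direct product if and only if $J_f$ is generated by an ideal of $k[X]$ and an ideal of $k[Y]$. This holds when $f$ is a direct sum. Conversely, it implies that every partial of $f$ lies in $k[X]_d\oplus k[Y]_d$.

Suppose $f$ contains a monomial $X^\alpha Y^\beta$ with $\alpha,\beta\ne0$. Since $p\nmid d+1$, some exponent is nonzero in $k$, say $\alpha_i$. Then $X^\alpha Y^\beta/X_i$ occurs in $\p f/\p X_i$, so $X^\alpha=X_i$ and $|\beta|=d$. Since $p\nmid d$, some $\beta_j$ is nonzero in $k$. Then $X_iY^\beta/Y_j$ occurs in $\p f/\p Y_j$, which is impossible for $d\ge2$. So $f$ is a direct sum.

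(2) Choose $\lambda\ne0$ such that $h=y_1^{d+1}+y_2^{d+1}+y_3^{d+1}+\lambda y_1y_2y_3^{d-1}$ is smooth; this excludes finitely many values. Put
\[
f=x^{d+1}+x^dy_1+h .
\]
Then $J_f=(x^d)+J_hS$, so $f$ is smooth and $A(f)$ is a direct product.

For vectors $v=(v_0,v_1,v_2,v_3)$ and $w=(w_0,w_1,w_2,w_3)$, we have $\p_v\p_wf=\lambda\,\p_v\p_w(y_1y_2y_3^{d-1})$. Write $v\perp w$ if this vanishes. Reading off three coefficients, we see that $v\perp w$ implies
\[
v_1w_2+v_2w_1=v_1w_3+v_3w_1=v_2w_3+v_3w_2=0 .
\]
Let $e=(1,0,0,0)$. Then $e$ is orthogonal to everything, while $\dim v^\perp\le2$ for $v\notin\langle e\rangle$.

A direct sum decomposition of $f$ gives $\bar k^4=T'\oplus T''$ with $T'\perp T''$ and $T',T''\neq0$. Both components of $e$ are orthogonal to everything, so we may assume $e\in T'$. Suppose there is $v\in T'\setminus\langle e\rangle$. Then $v^\perp\supset T''\oplus\langle e\rangle$, so $\dim T''=1$. But then a nonzero vector of $T''$ is orthogonal to the $3$-dimensional space $T'$, a contradiction. Hence $T'=\langle e\rangle$, and $f=c\ell^{d+1}+h'(y)$ for a linear form $\ell$ with $\ell(e)=1$. Now $x^d=\p f/\p x=c\ell^d$ gives $\ell=x$. This contradicts the presence of $x^dy_1$ in $f$.
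\end{proof}

Taking initial forms shows that the form in (2) is not a direct sum as a power series either. So Theorem \ref{TB} fails in every positive characteristic.

\section{Necessary conditions for direct sum decomposability}\label{S:necessary}

We return to characteristic $0$. We give two necessary conditions for $f$ to be equivalent to a pure series, and use them to prove Theorem \ref{TC}. The first is a converse to Proposition \ref{P:adapted}. Its proof compares two product decompositions through their projections, in the spirit of \cite{HM}.

\begin{prop}\label{P:obstruction}
Suppose $f$ is isolated and $(X,Y)$ splits $J_f$. If $f\sim f^*$ with $f^*$ pure, then the mixed part of $f$ lies in $J_f$.
\end{prop}

\begin{proof}
Write $M_f=B_1\otimes B_2$ with $B_i=R_i/I_i$. The equivalence $f\sim f^*$ gives a second decomposition $M_f=B_1'\otimes B_2'$ into subalgebras, with $[f]\in B_1'+B_2'$. The maximal ideals of $B_i$ and $B_i'$ have the same image in $\m/\m^2$. Hence the projection $M_f\to B_i$ maps $B_i'$ onto $B_i$. Since $\dim B_1'\dim B_2'=\dim B_1\dim B_2$, both maps $B_i'\to B_i$ are isomorphisms.

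Their inverses define an automorphism $\psi$ of $M_f$ with $\psi(B_i)=B_i'$ that acts trivially on $\m/\m^2$. So $\psi$ is unipotent, and $\log\psi$ is a derivation of $M_f$. Every derivation of $M_f$ lifts to a vector field $\xi$, and it kills $[f]$ because $\xi f\in J_f$. Therefore $[f]=\psi^{-1}[f]\in B_1+B_2$.
\end{proof}

\begin{lemma}\label{L:lowest}
Suppose $f$ is congruent modulo $\m^{j+1}$ to an element of the $\U$-orbit of a pure series. If the mixed part $m$ of $f$ lies in $\m^j$, then $m\equiv\eta f\pmod{\m^{j+1}}$ for some $\eta\in\uu$.
\end{lemma}

\begin{proof}
We may assume $f=\exp(\xi)f^*$ with $\xi\in\uu$ and $f^*=g^*(X)+h^*(Y)$. Among all such presentations, choose one with $f\equiv f^*\pmod{\m^i}$ for $i\le j$ as large as possible. By \eqref{E:exp}, $\xi f^*\in\m^i$ and $f\equiv f^*+\xi f^*\pmod{\m^{i+1}}$.

Let $\xi_1$ be the $X$-component of $\xi$ restricted to $Y=0$, and let $\xi_2$ be the $Y$-component restricted to $X=0$. The restrictions of $\xi f^*$ to $Y=0$ and to $X=0$ are $\xi_1g^*$ and $\xi_2h^*$. So, with $\eta=\xi-\xi_1-\xi_2$, the mixed part of $\xi f^*$ is $\eta f^*$, and $m\equiv\eta f^*\pmod{\m^{i+1}}$.

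If $i<j$, then $\eta f^*\in\m^{i+1}$. In that case $f$ is congruent modulo $\m^{i+1}$ to the pure series $\exp(\xi_1+\xi_2)f^*$, contrary to the choice of $i$. So $i=j$, and $m\equiv\eta f^*\equiv\eta f\pmod{\m^{j+1}}$.
\end{proof}

We also use the fact that a smooth form of degree at least $3$ has a unique maximally fine direct sum decomposition \cite{Kl,Fe}. Thus, if $f$ has a smooth initial form and is a direct sum in coordinates $(X',Y')$, then the linear parts of $X'$ and of $Y'$ span the variables of two complementary sets of indecomposable summands of that form.

\begin{theorem}\label{T:counter}
For every $n\ge4$ there is an isolated $f\in\m^3$ such that $J_f$ splits and $f$ is not a direct sum.
\end{theorem}

\begin{proof}
Take groups $X$ and $Y$ of $a\ge2$ and $n-a\ge2$ variables. Let $g_0(X)$ be a general quintic; it is smooth and not a direct sum. Let $\sigma$ be a form of the socle degree $3a$ that is not in $J_{g_0}$, and put $g=g_0+\sigma$. By \eqref{E:initial}, $\sigma\notin J_g$. Since $\sum X_i\,\p g/\p X_i-5g=(3a-5)\sigma$, we get $g\notin J_g$. Construct $h(Y)$ in the same way, and put
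\[
f=g+h+gh .
\]
The partials of $f$ are unit multiples of those of $g$ and $h$, so $J_f=J_gR+J_hR$.

If $f$ were a direct sum, the uniqueness statement above would give $f\sim f^*$ with $f^*$ pure for $(X,Y)$. Proposition \ref{P:obstruction} would then give $gh\in J_f$. But $[g]\otimes[h]\ne0$ in $M_g\otimes M_h$.
\end{proof}

In this example $\log(1+f)=\log(1+g)+\log(1+h)$ is a direct sum, and it is a unit multiple of $f$. Ruling out unit multiples takes a finer construction. Put
\begin{align*}
\alpha&=x_1^8x_2^7+x_1^7x_2^8,\qquad g=\tfrac1{11}(x_1^{11}+x_2^{11})+\alpha,\\
\gamma&=23x_1^{12}+24x_1^{11}x_2+24x_1x_2^{11}+23x_2^{12}+264(x_1^9x_2^7+x_1^7x_2^9)+\tfrac{1059}2x_1^8x_2^8,\\
\alpha'&=-88(x_1+x_2)\alpha-\tfrac12x_1^8x_2^8 .
\end{align*}
These polynomials are symmetric in $x_1,x_2$. Expanding both sides verifies that
\begin{gather}
\frac{\p\gamma}{\p x_1}=(276x_1+264x_2)\frac{\p g}{\p x_1}+24x_2\frac{\p g}{\p x_2},\label{E:gamma1}\\
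\gamma=\xi_xg+\alpha',\quad\text{where }\xi_x=(23x_1+24x_2)x_1\frac{\p}{\p x_1}+(24x_1+23x_2)x_2\frac{\p}{\p x_2}.\label{E:gamma2}
\end{gather}
Let $\beta,h,\delta,\beta',\xi_y$ be $\alpha,g,\gamma,\alpha',\xi_x$ written in the variables $y_1,y_2$.

\begin{theorem}\label{T:contact}
Let $f=g+h+\gamma\delta$. Then $f$ is isolated and $J_f=J_gR+J_hR$, but $uf$ is not a direct sum for any unit $u$.
\end{theorem}

\begin{proof}
Put $J=J_gR+J_hR$. By \eqref{E:gamma1} and symmetry, the partials of $\gamma\delta$ lie in $\m J$, so $J_f=J$. The initial form $f_0$ of $f$ is a Fermat form, so $f$ is isolated. Put
\[
J_0=(x_1^{10},x_2^{10},y_1^{10},y_2^{10}),\qquad M_0=R/J_0=Q\otimes Q',
\]
where $Q=k[[x]]/(x_1^{10},x_2^{10})$ and $Q'$ is its copy in $y$. In $Q$ we have $\alpha\ne0$ and $\alpha^2=0$. Also $\alpha'\notin\alpha Q$, because $x_1^8x_2^8$ is not a linear combination of $x_1\alpha$ and $x_2\alpha$.

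\begin{claim}\label{C:lift}
Let $w$ be a form of degree $e\ge1$ such that the class of $w(\alpha+\beta)$ in $M_0$ lies in $Q+Q'$. Then $\widetilde w(\alpha+\beta)\in J$ for some $\widetilde w\equiv w\pmod{\m^{e+1}}$.
\end{claim}

\begin{proof}
Put $w_1=w(x,0)$ and $w_2=w(0,y)$. The hypothesis says that $w(\alpha+\beta)=w_1\alpha+w_2\beta$ in $M_0$. In $Q/\alpha Q\otimes Q'/\m_2\beta Q'$ this reads $w_1\otimes\beta=0$. So $w_1\in\alpha Q$, and $w_1\alpha=0$. Likewise $w_2\beta=0$. Hence $w\in(J_0:\alpha+\beta)$.

Let $K=((x_1^{10},x_2^{10}):\alpha)\subset k[[x]]$, and let $K'$ be its copy in $y$. The Jordan blocks of $\alpha$ on $Q$ and of $\beta$ on $Q'$ have size at most $2$. Computing the kernel of $\alpha+\beta$ on each tensor product of two blocks gives
\[
(J_0:\alpha+\beta)=J_0+KK'R+(\alpha-\beta).
\]
The ideals $J_g$ and $(x_1^{10},x_2^{10})$ both contain $\m_1^{19}$, and their generators agree modulo $\m_1^{14}$. By \eqref{E:initial}, they have the same intersection with $\m_1^{15}$. Therefore $K\alpha\subset J_g$ and $\alpha^2\in J_g$, and similarly for $\beta$. It follows that
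\[
(J:\alpha+\beta)\supset J+KK'R+(\alpha-\beta).
\]
Write $w$ as a homogeneous combination of generators of the first ideal, and replace $x_i^{10}$ and $y_i^{10}$ by the partials of $g$ and $h$. This gives $\widetilde w$.
\end{proof}

We now work modulo $\m^{33}$. Put $F=f_0+\alpha+\beta+\alpha'\beta'$, whose terms have degrees $11$, $15$, and $32$. By \eqref{E:gamma2}, the vector field $\zeta=\delta\xi_x+\alpha'\xi_y$ satisfies $\zeta(g+h)=\gamma\delta-\alpha'\beta'$. It raises orders by at least $13$, so $\exp(\zeta)F\equiv f\pmod{\m^{33}}$.

Suppose some unit multiple of $f$ is a direct sum. By the uniqueness statement for $f_0$, there are a partition of $\{x_1,x_2,y_1,y_2\}$ into two non-empty sets and a unit $u$ with $u(0)=1$ such that
\begin{equation}\label{E:hyp}
\text{$uF$ is congruent modulo $\m^{33}$ to an element of the $\U$-orbit of a pure series.}
\end{equation}
Write $u\equiv1+w\pmod{\m^{e+1}}$, where $w$ is a form of degree $e\ge1$, possibly zero. Let $\psi\in\U$ multiply each variable by $u^{1/11}$. Put $\widetilde u=\psi^{-1}(u)$, which is also congruent to $1+w$ modulo $\m^{e+1}$. Then
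\[
G:=\psi^{-1}(uF)=f_0+\widetilde u^{-4/11}(\alpha+\beta)+\widetilde u^{-21/11}\alpha'\beta' .
\]
By Lemma \ref{L:lowest} and \eqref{E:initial}, if the mixed part of $G$ lies in $\m^j$ with $j\le32$, then its component of degree $j$ lies in $J_0$. We apply this three times.

First take $j=15$. None of $\alpha$, $\beta$, $\alpha+\beta$ lies in $J_0$, so the partition must be $\{x_1,x_2\},\{y_1,y_2\}$.

Next suppose $e\le16$, and take $j=e+15$. We find that the mixed part of $w(\alpha+\beta)$ lies in $J_0$. Let $\widetilde w$ be given by Claim \ref{C:lift}. By \eqref{E:initial},
\[
\widetilde w(\alpha+\beta)\in\m^2J\subset\m^2J_F+\m^{33}.
\]
If $E$ is the Euler vector field, then $11F=EF-4(\alpha+\beta)-21\alpha'\beta'$. Hence $\widetilde wF\equiv\eta F\pmod{\m^{33}}$ for some $\eta\in\uu$. Iterating this congruence gives $\exp(-\eta)F\equiv vF\pmod{\m^{33}}$ with $v\equiv1-w\pmod{\m^{e+1}}$. So \eqref{E:hyp} also holds for the unit $\exp(-\eta)(u)\cdot v$, which is congruent to $1$ modulo $\m^{e+1}$. Repeating the argument, we may assume $e=17$.

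Finally take $j=32$. We find that $\alpha'\beta'-\frac4{11}w(\alpha+\beta)$ lies in $Q+Q'$. Its image in $Q/\alpha Q\otimes Q'/\beta Q'$ is $\alpha'\otimes\beta'$, a nonzero tensor of two elements of the maximal ideals. This is a contradiction.
\end{proof}

\section{Finding a direct sum decomposition algorithmically}\label{S:algorithm}

Theorem \ref{T:isolated} involves an unknown nonlinear change of coordinates, and linear changes do not suffice.

\begin{example}
For $f=(x_1+x_2^2)^3+x_2^6$, the associated form in the coordinates $x_1,x_2$ is a scalar multiple of $z_1(z_2^4-12z_1z_2^2+12z_1^2)$. Over $\bar k$ it has irreducible factors of degree $2$, so no linear change makes it a direct product. In the coordinates $x_1+x_2^2,\ x_2$ the associated form is a multiple of $z_1z_2^4$.
\end{example}

We now explain how to find the coordinates. Let $f$ be isolated, put $V=\m/\m^2$, and let $\Omega$ be the module of K\"ahler differentials of $M_f$. Then $\Omega$ is the cokernel of the Hessian matrix $H$ of $f$ over $M_f$, and $\Omega/\m\Omega=V$. Let $C(f)$ be the image of $\End_{M_f}(\Omega)$ in $\End_k(V)$:
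\[
C(f)=\{P(0)\mid P\in\Mat_n(M_f),\ PH\in H\Mat_n(M_f)\}.
\]
This algebra is an analog of Harrison's center of a form \cite{Ha}.

\begin{lemma}\label{L:central}
If $f=g(X)+h(Y)$ is isolated, then the projection of $V$ onto $\langle X\rangle$ along $\langle Y\rangle$ is a central idempotent of $C(f)$.
\end{lemma}

\begin{proof}
We have $\Omega=(\Omega_{M_g}\otimes M_h)\oplus(M_g\otimes\Omega_{M_h})$, so the projection belongs to $C(f)$. A homomorphism from the first summand to the second becomes, modulo $\m_2$, a tuple of derivations of $M_g$. By Lemma \ref{L:zariski}, these take values in the maximal ideal. So the induced map $\langle X\rangle\to\langle Y\rangle$ is zero. By symmetry, $C(f)$ consists of block diagonal matrices.
\end{proof}

\subsection{An algorithm for direct sum decompositions}
Let $k$ be a field of characteristic $0$ over which univariate polynomials can be factored. The input is a polynomial $f\in\m^3$ with an isolated critical point at the origin.

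\subsubsection*{Step 1:} Compute $M_f$, its dimension $\mu$, and the algebra $C(f)$.

\subsubsection*{Step 2:} List the idempotents $\epsilon\ne0,1$ of the center of $C(f)$. The center is a finite-dimensional commutative algebra, so there are finitely many, and they are found by linear algebra and factorization of minimal polynomials. For each $\epsilon$, choose linear coordinates $X$ and $Y$ spanning its image and its kernel, and run Step 3 on the input $f$.

\subsubsection*{Step 3:} For $j=3,\dots,\mu+1$ do the following. The mixed part $m$ of $f$ lies in $\m^j$. Solve the linear system $\eta f\equiv m\pmod{\m^{j+1}}$ for $\eta\in\uu$. If there is no solution, discard $\epsilon$. Otherwise replace $f$ by $\exp(-\eta)f$, truncated modulo $\m^{\mu+2}$.

\subsubsection*{Step 4:} If some $\epsilon$ survives, output the resulting polynomial. If none does, report that $f$ is not a direct sum.

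\begin{prop}
The algorithm outputs a polynomial if and only if $f$ is a direct sum. In that case the output is a pure polynomial equivalent to $f$.
\end{prop}

\begin{proof}
Since $\m^\mu\subset J_f$, Lemma \ref{L:homotopy} shows that truncation modulo $\m^{\mu+2}$ does not change the $\U$-orbit of $f$. By \eqref{E:exp}, the $j$-th pass of Step 3 moves the mixed part into $\m^{j+1}$. So an output is pure and lies in the $\U$-orbit of $f$. Its two summands are nonzero because $f$ is isolated.

Conversely, suppose $f$ is a direct sum. By Lemma \ref{L:central}, one of the idempotents in Step 2 gives coordinates $(X,Y)$ for which $f$ lies in the $\U$-orbit of a pure series. This property persists through Step 3. By Lemma \ref{L:lowest}, that idempotent is never discarded.
\end{proof}

\end{document}
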